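# Laboratory-frame phonon blockade at arbitrarily weak coupling via spin-triggered mechanical parametric amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mechanical parametric amplification strengthens a two-phonon spin-mechanical coupling, but it strengthens the intrinsic thermal noise by the same factor. We show that phonon blockade can nevertheless be made arbitrarily good if a spin measurement decides when the pump is switched off. For any nonzero weak coupling, temperature and spin dephasing, we construct a periodic protocol that holds the resonator arbitrarily close to its laboratory-frame one-phonon state for all but an arbitrarily small fraction of the time. It uses no engineered reservoir, no linear mechanical drive and no postselection. With a cooling reservoir, a simpler protocol gives a steady state with $g^{(2)}(0)=O(e^{-2r/3})$ at any mean phonon number below one, where $r$ is the squeezing parameter. We also prove that, at bounded linear drive, no pre-programmed pump or Gaussian reservoir can bring the one-phonon probability arbitrarily close to one.

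## I. Introduction

Solid-state spins offer a way to control mechanical resonators at the level of single quanta [1,2]. One target is phonon blockade (PB), in which a resonator accepts one phonon and rejects a second [3]. A useful single-phonon source needs both a small correlation $g^{(2)}(0)$ and a one-phonon probability $P(1)$ close to one.

Known routes to this combination are demanding. Lu and Lü recently obtained it for photons when a three-body coupling greatly exceeds the decay rates [4]. Lingenfelter, Roberts and Clerk obtained it with an arbitrarily weak Kerr nonlinearity, using large coherent displacements and hence strong linear drives [5].

Wang *et al.* [6] proposed a third route, based on mechanical parametric amplification (MPA) of a nitrogen-vacancy (NV) spin coupled quadratically to a cantilever. The pump raises the coupling from $g$ to $g\cosh^2r$, and they predict $g^{(2)}(0)<10^{-3}$ with $P(1)>0.1$. Two restrictions remain:

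- The blockaded quanta belong to a squeezed mode, whose first excited state contains $1+3\sinh^2r$ laboratory phonons.
- The amplified noise is assumed to be removed by a squeezed reservoir [7]. An added reservoir, however, does not cancel the dissipator of the intrinsic bath.

Amplified noise has been observed in circuits [8], and it limits pre-programmed amplification sequences [9].

In this work we keep the intrinsic bath and remove both restrictions. For a quadratic coupling, MPA speeds up the interaction and the noise together. A single attempt is therefore no more accurate, but exponentially many attempts fit into one thermal decoherence time. We design a rare spin signal that certifies one phonon with arbitrary accuracy, and we switch the pump off when it appears. The noise then returns to its unamplified rate.

Several ingredients are known. These include speed-up by squeezing [10], heralded control of mechanical motion [11–13], and repeat-until-success photon sources [14]. Our bound for pre-programmed pumps adapts the differential-inequality method of Ref. [15]. To our knowledge, the new results are that MPA with a stopping rule removes the coupling threshold altogether, and that MPA without feedback cannot.

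## II. Model of the device

### A. Hybrid-system Hamiltonian

We use the device of Ref. [6], with dressed spin states $|\mathcal D\rangle,|\mathcal E\rangle$ and $\sigma_+=|\mathcal E\rangle\langle\mathcal D|$. In the frame rotating with the pump,

$$
\begin{aligned}
H={}&\delta_m a^\dagger a+\delta_e\sigma_+\sigma_-+\Lambda\sigma_x\\
&+\left(\tfrac12\Omega_p a^{\dagger2}+Fa^\dagger+g\,a^{\dagger2}\sigma_-+\text{H.c.}\right).
\end{aligned}\tag{1}
$$

The detunings, pump $\Omega_p$, spin drive $\Lambda$ and linear drive $F$ may depend on time. The state obeys

$$
\dot\rho=-i[H,\rho]+\gamma(n_{\rm th}+1)\mathcal D[a]\rho+\gamma n_{\rm th}\mathcal D[a^\dagger]\rho+\gamma_z\mathcal D[\sigma_+\sigma_-]\rho,\tag{2}
$$

where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$. The resonator starts in its thermal state. We define

$$
\Gamma=\gamma(n_{\rm th}+\tfrac12),\qquad R=g/\Gamma,
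$$

and consider the weak-coupling regime $0<R\le1$. The weak-coupling example of Ref. [6] has $R\simeq1/2$. Spin readout and reset to $|\mathcal D\rangle$ are taken to be ideal and instantaneous.

### B. MPA in the presence of the intrinsic bath

Set $F=0$, $\delta_m=\delta_s\cosh2r$ and $\Omega_p=\delta_s\sinh2r$. The resonator Hamiltonian is then $\delta_sn$ up to a constant, with $n=b^\dagger b$ and $b=a\cosh r+a^\dagger\sinh r$.

The pump is switched on or off with a short squeezing pulse that maps the Fock states of $a$ to those of $b$, or back. Thus $n$ is unchanged by switching, and $n=a^\dagger a$ whenever the pump is off.

As in Ref. [6], we take $\delta_s$ large and drop the terms oscillating at multiples of it. Appendix A justifies this limit. The bath becomes $\kappa_\downarrow\mathcal D[b]+\kappa_\uparrow\mathcal D[b^\dagger]$, with

$$
\kappa_{\downarrow,\uparrow}=\Gamma\cosh2r\pm\gamma/2.\tag{3}
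$$

The spin detuning selects one of three interactions:

| Setting | $\delta_e$ | $\Lambda$ | Interaction |
|---|---|---|---|
| cool | $2\delta_s$ | $0$ | $G(b^{\dagger2}\sigma_-+b^2\sigma_+)$ |
| idle | $\delta_s$ | $0$ | $0$ |
| probe at $x$ | $0$ | $\chi(x+\frac12)$ | $-\chi(n-x)\sigma_x$ |

Here $G=g\cosh^2r$ and $\chi=g\sinh2r$. The first row is the interaction used in Ref. [6]. The last row comes from a term that is off resonant in that work.

For $r\ge1$, using $\gamma\le2\Gamma$,

$$
\frac R2\le\frac{G}{\kappa_\downarrow},\ \frac{\chi}{\kappa_\downarrow}\le R,\qquad \frac12\le u\equiv\frac{\kappa_\uparrow}{\kappa_\downarrow}<1.\tag{4}
$$

The ratio of coupling to mechanical noise therefore stays below $R$, however strong the pump.

A probe starts with the spin in $|\mathcal D\rangle$ and ends with a readout. We call the outcome $|\mathcal E\rangle$ a *click*. During a probe, $n(t)$ is a classical birth-death process with rates $\kappa_\uparrow(n+1)$ and $\kappa_\downarrow n$. Dephasing acts as random $\sigma_z$ kicks at rate $\gamma_z/4$, each of which reverses the sense $\xi(t)=\pm1$ of the spin rotation. For given histories $n(t)$ and $\xi(t)$,

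$$
\Pr(\text{click})=\sin^2\left[\chi\int\xi(t)\,\big(n(t)-x\big)\,dt\right].\tag{5}
$$

## III. Analytical description of the enhanced PB

### A. Criteria of PB

We measure purity and brightness together by $\Delta=\langle(n-1)^2\rangle$. Since $n(n-1)\le2(n-1)^2$ and $|n-1|\le(n-1)^2$ for integers $n\ge0$, any $\Delta<1$ gives

$$
P(1)\ge1-\Delta,\qquad g^{(2)}(0)=\frac{\langle n(n-1)\rangle}{\langle n\rangle^2}\le\frac{2\Delta}{(1-\Delta)^2}.\tag{6}
$$

### B. Limit on PB with a pre-programmed pump

We first consider schemes in which the controls of the resonator do not depend on measurement results. We allow:

- arbitrary $\delta_m(t)$ and $\Omega_p(t)$, and any $|F(t)|\le F_0$;
- additional Markovian reservoirs with jump operators of the form $\mu a+\nu a^\dagger$, including squeezed reservoirs;
- arbitrary operations on the spin and on ancillas, including measurements.

**Result 1.** *For every such scheme, at every time,*

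$$
1-P(1)\ge\min\left\{\frac1{216},\left(\frac{\Gamma^2}{48gF_0}\right)^{2/3}\right\}.\tag{7}
$$

*For $F_0=0$,*

$$
1-P(1)\ge\frac{\left(\sqrt{6R^2+18}-\sqrt6R\right)^2}{81}\ge\frac2{27}.\tag{8}
$$

*Both bounds hold for the laboratory mode and for any squeezed mode.*

The proof in Appendix B uses Eq. (2) directly, without the large-$\delta_s$ limit. For $R=1/2$, Eq. (8) gives $P(1)<0.875$. The result covers the scheme of Ref. [6] once the intrinsic bath is included. It also shows that a displacement strategy like that of Ref. [5] needs an unbounded linear drive to approach $P(1)=1$.

### C. PB without an engineered reservoir

We now let the spin readout switch off the pump, and keep $F=0$. Each period consists of four steps.

1. Switch the pump on, and cool with two-phonon pulses and spin resets.
2. Perform a trial. Cool again, idle briefly, and apply $K+1$ short probes at points $x_0,\dots,x_K$.
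3. Repeat step 2 until all probes of one trial click, or until a preset number of trials has been used.
4. Switch the pump off and idle until the period ends.

If the probes are short compared with $1/\kappa_\downarrow$, Eq. (5) shows that $K+1$ clicks weight the level $n$ by approximately $\prod_j(n-x_j)^2$. We choose this polynomial to suppress every level except $n=1$. Shorter probes are less disturbed by the bath, and they click less often. MPA supplies the extra trials that this requires.

**Result 2.** *Fix any $0<R\le1$, $n_{\rm th}\ge0$ and $\gamma_z\ge0$. There is a constant $c>0$, depending only on $R$, with the following property. For all sufficiently large $r$, put*

$$
\epsilon_r=\exp\left[-\frac{c\sqrt r}{(\ln r)^{3/2}}\right].\tag{9}
$$

*The protocol can be run with period $T=\epsilon_r/(12\Gamma)$ so that, throughout the last fraction $1-\epsilon_r$ of every period, the pump is off and*

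$$
\langle(a^\dagger a-1)^2\rangle\le\epsilon_r.\tag{10}
$$

*The expectation includes all measurement outcomes, successful or not.*

Appendices C–E give the construction and proof. By Eq. (6), the laboratory-frame state has $P(1)\to1$ and $g^{(2)}(0)\to0$ as $r\to\infty$. An error $\epsilon$ needs $r=O(L^2\ln^3L)$, with $L=\ln(1/\epsilon)$. Temperature and dephasing affect only how large $r$ must be before Eq. (10) applies.

Equation (10) is incompatible with Eq. (8) for large $r$. The feedback onto the pump is therefore essential.

### D. Steady-state PB with exponential enhancement

Reference [6] also uses an auxiliary reservoir $\kappa\mathcal D[b]$ that cools the squeezed mode. Suppose that it can be pulsed strongly enough to reset that mode to its vacuum. The intrinsic bath is still present.

A trial now consists of a reset and one probe at $x=0$, of duration $\tau/\kappa_\downarrow$. The vacuum cannot produce a click, so a click announces that the thermal bath has just added a phonon. We then switch the pump off, hold for a time $T_h$, and start again.

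**Result 3.** *Fix $0<f<1$ and any $R,n_{\rm th},\gamma_z$ as above. For large $r$, one can choose $\tau$ and $T_h$ so that the long-time averaged state has $\langle n\rangle=f+o(1)$ and*

$$
g^{(2)}(0)_{ss}\le\frac{16}{[f^2(1-f)]^{1/3}}\left(\frac\Gamma g\right)^{2/3}e^{-2r/3}.\tag{11}
$$

*During the holds, which occupy a fraction $f$ of the time, the laboratory-frame state has $\Delta=O(e^{-2r/3})$.*

The derivation is in Appendix F. In Eq. (11), as in Ref. [6], $n$ counts the quanta of the mode defined by the current pump. An exponential enhancement of PB thus survives the intrinsic noise, at any brightness below one.

## IV. Detection of the PB effect and experimental requirements

The probe also measures the quality of the blockade. Switch the pump on and probe at $x=1$ for a short time $t$. Equation (5) gives a click probability $\chi^2t^2[\Delta+O(\kappa_\downarrow t)]$, which bounds both $P(1)$ and $g^{(2)}(0)$ through Eq. (6).

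Results 2 and 3 are asymptotic, and they are not a proposal for the present cantilever. For $R=1/2$ and $f=2/3$, the right side of Eq. (11) reaches $0.1$ only near $r=9$. Result 2 needs far more squeezing. The rotating-frame model also requires $\omega_m\gg\delta_s\cosh2r\gg\Gamma\cosh^22r$, where $\omega_m$ is the mechanical frequency. This limits the device of Ref. [6] to $r<4$.

Because successful trials are rare, the readout must be fast and have very few false clicks. Finally, the laboratory mode is strongly excited while the pump is on. Laboratory-frame antibunching therefore refers to the pump-off intervals.

## V. Conclusion

We have shown that MPA can produce laboratory-frame PB with purity and brightness both approaching one, at any nonzero weak coupling and any temperature. The squeezed reservoir of earlier work can be replaced by spin readout and a rule for stopping the pump. At bounded linear drive, some feedback is necessary for this. We do not know whether the rates in Eqs. (9) and (11) are optimal.

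## Appendix A: Effective dynamics in the squeezed frame

Write $a=Ub-Vb^\dagger$, with $U=\cosh r$ and $V=\sinh r$. Then

$$
a^2=U^2b^2+V^2b^{\dagger2}-UV(2n+1).
$$

For $\delta_e=k\delta_s$, pass to the interaction picture of $\delta_s(n+k\sigma_+\sigma_-)$. The generator becomes a finite sum $\sum_le^{il\delta_st}\mathcal L_l$, with each $\mathcal L_l$ independent of $\delta_s$. The static part $\mathcal L_0$ gives the three interactions in the table and

$$
\kappa_\downarrow=\gamma[(n_{\rm th}+1)U^2+n_{\rm th}V^2],\qquad\kappa_\uparrow=\kappa_\downarrow-\gamma,
$$

which is Eq. (3).

All Hamiltonians are at most quadratic in $b,b^\dagger$, and the mechanical jump operators are linear. Every moment of $n$ therefore stays bounded on finite time intervals, uniformly in $\delta_s$. One integration by parts in Duhamel's formula shows that the oscillating terms change the state by $O(1/\delta_s)$ in trace norm.

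The switching unitary $\exp[\pm r(a^2-a^{\dagger2})/2]$ is generated with $\delta_m=0$ and $\Omega_p=\mp i\delta_s\sinh2r$ in a time $O(1/\delta_s)$. Its error also vanishes in the limit. The uniform moment bounds turn convergence of the state into convergence of $\Delta$. Hence, for any fixed number of periods, Result 2 holds for Eq. (2) at a large finite $\delta_s$, with $2\epsilon_r$ on the right of Eq. (10).

The limiting dynamics is phase covariant, and every pulse starts with the spin in $|\mathcal D\rangle$. Between pulses we may therefore treat $n$ as a classical random variable.

## Appendix B: Proof of the limit for pre-programmed pumps

Fix the final time $t_f$. Move to the frame generated by the quadratic resonator Hamiltonian, chosen so that the target at $t_f$ is the state $|1\rangle$ of a mode $\hat c$. In this frame,

$$
a=\mu\hat c+\nu\hat c^\dagger,\qquad A\equiv|\mu|^2+|\nu|^2\ge1.
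$$

The mechanical jump operators are $L_k=\mu_k\hat c+\nu_k\hat c^\dagger$. Their total weight $W=\sum_k(|\mu_k|^2+|\nu_k|^2)$ is at least $2\Gamma A$, the contribution of the intrinsic bath. We use the clock $d\lambda=W\,dt$.

The linear drive is removed by the shift $\hat c\to\hat c+\beta$, where

$$
\dot\beta=-i(F\mu^*+F^*\nu)-\tfrac12\sum_k(|\mu_k|^2-|\nu_k|^2)\beta,\qquad\beta(t_f)=0.
$$

This gives $|d\beta/d\lambda|\le F_0/(\sqrt2\Gamma)+|\beta|/2$. On a final clock interval of length $\ell\le1$, it follows that

$$
|\beta|\le\ell F_0/\Gamma.\tag{B1}
$$

Let $\Pi=|1\rangle\langle1|$ and $I=1-\langle\Pi\rangle$. Operations on the spin and ancillas do not change $I$. For one jump operator,

$$
L_k^\dagger|1\rangle=\sqrt2\mu_k^*|2\rangle+\nu_k^*|0\rangle,
$$
$$
L_k^\dagger L_k|1\rangle=(|\mu_k|^2+2|\nu_k|^2)|1\rangle+\sqrt6\mu_k^*\nu_k|3\rangle.
$$

Its contribution to $\dot I$ is therefore at least

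$$
(|\mu_k|^2+2|\nu_k|^2)(1-I)-(2|\mu_k|^2+|\nu_k|^2)I-\sqrt{6I}\,|\mu_k\nu_k|.
$$

Since $\sqrt{6I}|\mu_k\nu_k|\le|\nu_k|^2+\frac32|\mu_k|^2I$, the sum over $k$ is at least $W(1-\frac92I)$.

In the coupling $H_g=g(a^{\dagger2}\sigma_-+\text{H.c.})$ we now have $a=\mu\hat c+\nu\hat c^\dagger+\alpha$, with $|\alpha|^2\le2A|\beta|^2$. Applying $a^2$ and $a^{\dagger2}$ to $|1\rangle$ gives

$$
\|(1-\Pi)H_g\Pi\|^2\le g^2(6A^2+8A|\alpha|^2)\le g^2A^2(6+16|\beta|^2).
$$

The coupling changes $I$ at a rate of at most $2\|(1-\Pi)H_g\Pi\|\sqrt I$. Hence

$$
\frac{dI}{d\lambda}\ge1-\frac92I-R\sqrt{(6+16|\beta|^2)I}.\tag{B2}
$$

The initial state is Gaussian in this frame. Its parity is nonnegative, so initially $I\ge1/2$.

For $F_0=0$ we have $\beta=0$, and $I$ cannot fall below the zero of the right side of Eq. (B2). This is Eq. (8).

For general $F_0$, let $I_*$ be the right side of Eq. (7), and take $\ell=2I_*$. By Eq. (B1), $dI/d\lambda\ge1/2$ on the final interval whenever $I\le I_*$. If $I$ is ever at least $I_*$ in that interval, it stays so. Otherwise it grows by at least $\ell/2=I_*$, a contradiction. If the whole protocol is shorter than $\ell$, the first case applies at its start. This proves Eq. (7).

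## Appendix C: Cooling by the spin

In Appendices C–F, times are in units of the pumped $1/\kappa_\downarrow$ unless stated otherwise. We take $r$ large enough that $\gamma_z\le1$ in these units. Constants $c,C>0$ are independent of $r$ and may change from line to line.

### 1. Growth of the phonon number

Let $\mathcal N=n+2\sigma_+\sigma_-$ during a cooling pulse, and $\mathcal N=n$ otherwise. The Hamiltonian and the dephasing conserve $\mathcal N$, and a spin reset cannot increase it. For $Z=(1+s)^{\mathcal N}$, the adjoint generator gives

$$
\mathcal L^\dagger Z=sZ\left[u(n+1)-\frac n{1+s}\right]\le Z\left[s+\frac{s^2\mathcal N}{1+s}\right].
$$

Letting $s$ vary according to $\dot s=-s^2$ cancels the last term. For any sequence of pulses starting from $n_0$, and for $st<1$, we obtain

$$
\mathbb E(1+s)^{\mathcal N(t)}\le\frac1{1-st}\left(1+\frac s{1-st}\right)^{n_0}.\tag{C1}
$$

We also need a bound valid at all times. In laboratory units, put $s_*=\gamma/(2\kappa_\downarrow)\le1/2$, using the pumped value of $\kappa_\downarrow$. With the pump on or off, the up and down rates differ by $\gamma$. Using $n\ge\mathcal N-2$, the operator $Z_*=(1+s_*)^{\mathcal N}$ obeys

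$$
\mathcal L^\dagger Z_*\le\gamma Z_*\left(\tfrac56-\tfrac13s_*\mathcal N\right)\le-\tfrac16\gamma Z_*+\gamma e^3.
$$

Initially $\langle Z_*\rangle\le2$. Under any feedback among our settings, therefore,

$$
\mathbb E(1+s_*)^{n(t)}\le6e^3,\qquad 1/s_*\le Ce^{2r}.\tag{C2}
$$

### 2. Halving the phonon number

We show that there are constants $c_1,t_1,N_0$, depending only on $R$, with the following property. For every $N\ge N_0$, a *stage* lasting at most $t_1$ takes any $n\le N$ to $n\le N/2$, except with probability $e^{-c_1N}$.

A stage consists of cooling pulses of length $\tau=\eta/N$, with $\eta=1/20$, each followed by a spin reset. Suppose that a pulse starts with $N/4\le n\le2N$. Without jumps, the state stays in the span of $|n,\mathcal D\rangle$ and $|n-2,\mathcal E\rangle$. The coupling is $G\sqrt{n(n-1)}\le2N$, and both decay rates are at most $5N$.

The first amplitude thus stays within $4.5\eta$ of one. Integrating the equation for the second shows that its modulus is at least

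$$
(1-4.5\eta)\,e^{-2.5\eta}\,G\tau\sqrt{n(n-1)}\ge\tfrac12G\tau\sqrt{n(n-1)}.
$$

By Eq. (4), the pulse has no jump and removes two phonons with probability at least $p=R^2\eta^2/512$.

Put $s_1=p/(8\eta)$, $z=1+s_1$ and $\zeta=s_1p/2$. For $N\ge2/s_1$ and $n\le2N$, Eq. (C1) gives $\mathbb Ez^{\mathcal N(\tau)}\le z^n(1+4s_1^2\eta)$. The removal event lowers this by at least $z^n(1-z^{-2})p\ge z^ns_1p$ when $n\ge N/4$. Including the case $n<N/4$, the number $n'$ after the pulse satisfies

$$
\mathbb Ez^{n'}\le(1-\zeta)z^n+2z^{N/4}\qquad(n\le2N).
$$

Let $v_k$ be the expectation of $z^n$ after $k$ pulses, restricted to histories in which all $k$ pulses started with $n\le2N$. Then

$$
v_k\le(1-\zeta)^kz^N+2z^{N/4}/\zeta.
$$

Take $k_N=\lceil2N/p\rceil$ pulses, so that $(1-\zeta)^{k_N}z^N\le1$. The stage lasts at most $t_1=3\eta/p$. By Markov's inequality, it fails with probability at most

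$$
z^{-2N}\sum_{k=1}^{k_N}v_k+z^{-N/2}v_{k_N}\le\frac{3(k_N+1)}{\zeta}z^{-N/4}.
$$

This is at most $e^{-c_1N}$ for $N\ge N_0$, with suitable $c_1$ and $N_0$.

### 3. State before the probes

Let $N_j=2^jN_0$, with $N_0$ large enough that $\sum_je^{-c_1N_j}\le1/2$. Let $m$ be the smallest index with $N_m\ge r^2$.

A trial applies the stages $N_m,\dots,N_0$, idles for unit time, and then applies probes of total duration at most one. Its length is at most $t_*=(m+1)t_1+2=O(\ln r)$. Choose $s=c_2/\ln r$, with $c_2$ small enough that $3st_*\le1/2$ and $6s\le c_1/2$.

Suppose that the trial starts with $n\le N_m$. Let $A_j$ be the event that stage $N_j$ is the first to fail. Apply the Cauchy–Schwarz inequality and Eq. (C1) from the start of that stage, using $(1+s)^2\le1+3s$. At any time after the cooling,

$$
\mathbb E[(1+s)^n;A_j]\le\left[2e^{-c_1N_j}(1+6s)^{N_j}\right]^{1/2}\le2e^{-c_1N_j/4}.
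$$

These terms have a bounded sum. With probability at least $1/2$ no stage fails, and the cooling ends with $n\le N_0/2$. This event also contributes a bounded amount, by Eq. (C1). From any such $n$, the unit idle time leads to $n=1$ with probability bounded below, because $1/2\le u<1$.

Let $\pi$ be the distribution just before the probes. We have shown that

$$
\pi(1)\ge c,\qquad\mathbb E(1+s)^{n(t)}\le C,\tag{C3}
$$

where the second bound holds throughout the probes.

## Appendix D: The phonon-number filter

### 1. Choice of the probe points

Put $q=(1+s)^{-1/2}$. The Meixner polynomials $M_j(k)=M_j(k;1,q)$ have degree $j$ and satisfy [16]

$$
M_j(0)=1,\qquad\sum_{k\ge0}q^kM_i(k)M_j(k)=\frac{\delta_{ij}\,q^{-j}}{1-q}.
$$

Let $\Phi$ minimize $\sum_{k\ge1}q^k\Phi(k)^2$ over real polynomials of degree at most $K$ with $\Phi(0)=1$. Comparison with $\sum_{j\le K}q^jM_j/\sum_{j\le K}q^j$ gives

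$$
\sum_{k\ge1}q^k\Phi(k)^2\le\frac{q^{K+1}}{1-q^{K+1}}\le\frac Cs\,e^{-sK/4}.\tag{D1}
$$

Minimality makes $\Phi$ orthogonal to all polynomials of degree below $K$, for the positive weight $kq^k$ on $k\ge1$. Hence $\Phi$ has $K$ real zeros $y_j>1$, and $\Phi(k)=\prod_j(1-k/y_j)$.

We probe at $x_0=0$ and $x_j=1+y_j$, for the times $\theta/(\chi|1-x_j|)$. The parameters are

$$
K=\left\lfloor\tfrac16\sqrt{r/\ln r}\right\rfloor,\qquad\theta=r^{-6K}.
$$

The total duration is at most $2(K+1)\theta/R\ll1$. All probes are performed in every trial. Let $S$ be the event that they all click.

### 2. Success probability

If $n=1$ throughout and no dephasing kick occurs, each probe clicks with probability $\sin^2\theta$. Equation (C3) then gives, for large $r$,

$$
\Pr(S)\ge c\,\theta^{2K+2}\ge e^{-r/2}.\tag{D2}
$$

### 3. Error after a successful trial

Consider first the histories with no phonon jump during the probes. For any dephasing history, Eq. (5) bounds their success probability by $\theta^{2K+2}n^2\Phi(n-1)^2$, which vanishes at $n=0$.

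Equation (C3) gives $\pi(n)\le Cq^{2n}$, and we have $n^4q^n\le Cs^{-4}$. By Eq. (D1), these histories contribute at most

$$
C\theta^{2K+2}s^{-5}e^{-sK/4}
$$

to $\mathbb E[(n-1)^2;S]$.

For histories with a jump, we use $|(n-x_j)/(1-x_j)|\le n+2$. The click probability of probe $j$ is then at most $\theta^2$ times the squared time average of $n+2$ over that probe. For large $r$, Eq. (C3) implies

$$
\Pr(\text{jump})\le\frac{CK\theta}{s}\le r\theta,
$$
$$
\mathbb E(n(t)+2)^{4K+8}\le C\left(\frac{4K+8}s\right)^{4K+8}\le r^{4K+8}.
$$

The Cauchy–Schwarz, Hölder and Jensen inequalities bound the contribution of these histories by

$$
\theta^{2K+2}(r\theta)^{1/2}r^{2K+4}\le\theta^{2K+2}e^{-K}.
$$

We add the two contributions and use the first inequality in Eq. (D2). Since $sK\ge c\sqrt r/(\ln r)^{3/2}$, a sufficiently small constant in Eq. (9) gives

$$
\mathbb E[(n-1)^2;S]\le\tfrac14\epsilon_r\Pr(S).\tag{D3}
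$$

Equations (D2) and (D3) hold for every starting value $n\le N_m$.

## Appendix E: Unconditional error of the periodic protocol

Let $J=O(r)$ be the smallest index with $N_J\ge r^2/s_*$. Step 1 of the protocol applies the stages $N_J,\dots,N_{m+1}$. By Eq. (C2) and Appendix C2, it ends with $n\le N_m$ except with probability $Ce^{-cr^2}$. This holds in every period.

We allow at most $M=\lceil e^r\rceil$ trials. Call a period *bad* if some trial starts with $n>N_m$, or if no trial succeeds. By Eq. (C3), a trial that starts with $n\le N_m$ ends with $n>N_m$ with probability at most $Ce^{-sr^2/2}$. Together with Eq. (D2), this gives

$$
\Pr(\text{bad})\le Ce^{-cr^2}+CMe^{-sr^2/2}+(1-e^{-r/2})^M\le e^{-20r}.
$$

Equation (C2) gives $\mathbb E(n-1)^4\le Ce^{8r}$. At any fixed time, bad periods therefore contribute at most $Ce^{-6r}$ to $\Delta$. Summing Eq. (D3) over the disjoint events of first success shows that good periods contribute at most $\epsilon_r/4$ when the pump stops.

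We now return to laboratory units. With the pump off, the generator acts on $y^2$, where $y=n-1$, as

$$
\mathcal L^\dagger y^2=-2\gamma y^2+(4\Gamma-3\gamma)y+3\Gamma-\gamma/2\le4\Gamma y^2+3\Gamma.\tag{E1}
$$

For $T=\epsilon_r/(12\Gamma)$, the total error up to the end of the period is thus at most

$$
e^{4\Gamma T}\left(\tfrac14\epsilon_r+3\Gamma T\right)+Ce^{-6r}\le\epsilon_r.
$$

Finally, $\kappa_\downarrow\ge\Gamma e^{2r}/2$. The pump is on for at most

$$
\frac{Jt_1+Mt_*}{\kappa_\downarrow}=O\!\left(\frac{e^{-r}\ln r}{\Gamma}\right),
$$

which is below $\epsilon_rT$ for large $r$. This proves Result 2.

## Appendix F: Steady-state correlation function with a cooling reservoir

Each trial starts at $n=0$ and lasts $\tau\ll1$. Its number of jumps $X$ is dominated by a pure birth process of rate $2X+1$. Hence $\mathbb E[X^4;X\ge j]=O(\tau^j)$ for fixed $j$. A history with $X$ jumps clicks with probability at most $\chi^2\tau^2X^2$, so we may expand in the number of jumps. Dephasing changes each leading term by a relative amount $O(\tau)$.

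A single jump $0\to1$, at a time $t$ before the readout, gives the click probability

$$
w=u\int_0^\tau\chi^2t^2\,dt\,[1+O(\tau)]=\frac{u\chi^2\tau^3}3[1+O(\tau)].
$$

The histories $0\to1\to2$ contribute, to leading order,

$$
2u^2\chi^2\int_0^\tau dt\int_0^tdt'\,(t+t')^2=\tfrac76u^2\chi^2\tau^4.
$$

The histories $0\to1\to0$ contribute $u\chi^2\tau^4/12$. Conditioned on a click, therefore,

$$
\Delta=O(\tau),\qquad\langle n(n-1)\rangle=7u\tau+O(\tau^2).
$$

As $r\to\infty$, we have $u\to1$ and $\chi\to R$ in these units. The mean search time in laboratory units is

$$
T_s=\frac{\tau}{w\kappa_\downarrow}=\frac{6+o(1)}{\Gamma R^2e^{2r}\tau^2}.
$$

Choose $T_h=fT_s/(1-f)$. During a hold,

$$
\frac d{dt}\langle n(n-1)\rangle=4\gamma n_{\rm th}\langle n\rangle-2\gamma\langle n(n-1)\rangle\le4\Gamma\langle n\rangle,
$$

and Eq. (E1) gives $\Delta=O(\tau+\Gamma T_h)$ when $\Gamma T_h\ll1$. The hold average of $\langle n(n-1)\rangle$ is thus at most $(7\tau+2\Gamma T_h)[1+o(1)]$. During the search, the averages of $n$ and $n(n-1)$ are $O(\tau)$ and $O(\tau^2)$.

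The cycles are independent and identically distributed. The renewal-reward theorem gives $\langle n\rangle=f+o(1)$ and

$$
g^{(2)}(0)_{ss}\le\frac{1+o(1)}f\left[7\tau+\frac{12f}{(1-f)R^2e^{2r}\tau^2}\right].
$$

The bracket is smallest at $\tau^3=24f/[7(1-f)R^2e^{2r}]$, where it equals $21\tau/2$. Both $\tau$ and $\Gamma T_h$ are then $O(e^{-2r/3})$, as the expansion requires. Since $\frac{21}2(24/7)^{1/3}<16$, Result 3 follows.

## References

[1] P. Rabl *et al.*, Phys. Rev. B **79**, 041302 (2009).

[2] C. Sánchez Muñoz, A. Lara, J. Puebla, and F. Nori, Phys. Rev. Lett. **121**, 123604 (2018).

[3] Y.-x. Liu *et al.*, Phys. Rev. A **82**, 032101 (2010).

[4] Z.-G. Lu and X.-Y. Lü, arXiv:2604.02314.

[5] A. Lingenfelter, D. Roberts, and A. A. Clerk, arXiv:2103.12041.

[6] Y. Wang, J.-L. Wu, J.-X. Han, Y. Xia, Y.-Y. Jiang, and J. Song, arXiv:2112.08562.

[7] X.-Y. Lü *et al.*, Phys. Rev. Lett. **114**, 093602 (2015).

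[8] M. Villiers *et al.*, arXiv:2212.04991.

[9] A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.

[10] C. Arenz *et al.*, arXiv:1806.00444; S. C. Burd *et al.*, arXiv:2304.05529.

[11] C. Galland *et al.*, arXiv:1312.4303.

[12] D. D. B. Rao, S. A. Momenzadeh, and J. Wrachtrup, arXiv:1605.06812.

[13] T. Makihara *et al.*, arXiv:2610.10714.

[14] T. B. Pittman, B. C. Jacobs, and J. D. Franson, Phys. Rev. A **66**, 042303 (2002).

[15] K. Kobayashi and N. Yamamoto, arXiv:1905.12250.

[16] R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.10.
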